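\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{count}}
\newtheorem*{thmB}{Theorem \ref{main} (for $p\ne2$)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Surface singularities with finitely many forms in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every characteristic we determine the dual graphs which belong to more than one, but only finitely many, rational surface singularities, and we give equations for these singularities. In particular we classify the log terminal surface singularities in characteristics $2$, $3$ and $5$. For any graph with finitely many singularities we prove a formula for their number, which corrects a conjecture of Sch\"uller.
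\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. A \emph{singularity} is the spectrum of a complete normal two-dimensional local $k$-algebra with residue field $k$. The isomorphism classes of singularities whose minimal good resolution has dual graph $\Gamma$ are the \emph{forms} of $\Gamma$. The graph is \emph{taut} if it has one form. We call it \emph{finite} if it has finitely many (Laufer says pseudotaut), and \emph{infinite} otherwise.

Over $\mathbb C$, quotient singularities are taut by Brieskorn \cite{Br}, and Laufer listed the taut and the finite graphs \cite{La}; see \cite{PS} for a new proof of the first list. For $p>0$, Artin found the forms of the ADE graphs \cite{Ar}. Chains are taut \cite{LN}, so are $F$-regular singularities \cite{Ta}, and Wahl studied tautness for rational singularities with reduced fundamental cycle \cite{Wa}. Sch\"uller showed that tautness over $\mathbb C$ implies tautness for almost all $p$. Guided by \cite[Theorem 3.1]{La} and by computations for ADE graphs, he conjectured that there are $1+h^1(P,\Theta_P)$ forms, where $P$ is the plumbing scheme \cite[Conjecture 4.2]{Sch}. We show that this can fail even for finite graphs, and prove the correct formula. A \emph{star} is a tree of rational curves with one branching vertex, of valency three.

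\begin{thmA}
A finite graph has exactly $1+\dim\Aut(P)-\chi(P,\Theta_P)$ forms, and they are linearly ordered by specialization. A finite graph which is not taut is a star.
\end{thmA}

Consider a star whose central curve has self-intersection $-b$ and whose arms, read from the centre, have continued fractions $\alpha_i/\beta_i$. Put
\[
d(n)=nb-\sum_{i=1}^3\lceil n\beta_i/\alpha_i\rceil,\qquad e_i(n)=\alpha_i\lceil n\beta_i/\alpha_i\rceil-n\beta_i .
\]
The star is rational if and only if $d(n)\ge-1$ for all $n\ge1$. We call $n\ge1$ a \emph{gap} if $d(n)=-1$. Arm $i$ has a \emph{root} at $n$ if $e_i(n)=\alpha_i-1$. The root is \emph{wild} if $p\mid\alpha_i$, and \emph{tame} otherwise. Let $N$ be the finite set of gaps without a tame root. Finally put
\[
f_0=x_1^{\alpha_1}+x_2^{\alpha_2}+x_3^{\alpha_3},\qquad \mu_n=x_1^{e_1(n)}x_2^{e_2(n)}x_3^{e_3(n)}v^n .
\]
In Section 3 we define $R(f)$ as the invariants of a diagonalizable group in $k[x_1,x_2,x_3][[v]]/(f)$.

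\begin{thmB}
A rational star is finite if and only if
\begin{itemize}
\item[(C)] for all $n<n'$ in $N$, we have $p\nmid n$, and $n'-n$ is a non-gap or has a wild root.
\end{itemize}
Its forms are then $R(f_0)$ and the $R(f_0+\mu_n)$ with $n\in N$.
\end{thmB}

For $p=2$ the theorem contains three further families, and one element of $N$ may have to be dropped. Together the two theorems classify the finite, non-taut rational graphs and their forms in all characteristics. This extends the lists of Brieskorn and Artin to all log terminal singularities (Corollary \ref{klt}). It also shows that a rational triple point can have moduli in characteristic $2$. We do not list the finite non-rational stars, nor the taut graphs which are not stars.

The gluing construction of Section 1 is a variant of that of Laufer and Sch\"uller. The equations are modelled on splice type equations \cite{Ok} and on Cox rings \cite{HS,DB}, and the roots are Demazure's \cite{De}.

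\section{Gluing cycles supported on the exceptional locus}

A graph with a curve of positive genus or a vertex of valency at least $4$ is infinite, because every configuration of curves with that graph occurs \cite[Corollary 1.7]{Sch}. We exclude these graphs. Let $Y$ be a minimal good resolution with exceptional divisor $E=\sum E_l$. Let $E_l^2=-b_l$, and let $t_l\le3$ be the valency. A singularity is \emph{marked} if its graph is identified with $\Gamma$.

We fix a large multiple $Z=\sum n_lE_l$ of an anti-ample cycle as in \cite[Definition 2.9]{Sch}, with all $n_l\ge2$ prime to $p$. By \cite[Lemma 1.2 and Section 2]{Sch}, which goes back to Grauert, Tjurina and Laufer, we have:
\begin{itemize}
\item[(Z1)] $H^1(Y,\Theta_Y(-Z))=0$.
\item[(Z2)] Two marked singularities are isomorphic if and only if their marked schemes $Z$ are.
\end{itemize}
As $p\nmid n_l$, derivations of $\OO_Z$ preserve the ideals of the $E_l$. Hence $\Theta_Z=\Theta_Y(-\log E)/\Theta_Y(-Z)$.

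\begin{lem}\label{contract}
A smooth formal surface whose reduced scheme is a projective normal crossing curve with graph $\Gamma$ is the completion of the resolution of a singularity.
\end{lem}
\begin{proof}
The ideal of $Z$ is ample on the reduced scheme. By Serre vanishing, a high power of it is generated by two global sections. They define a proper adic morphism to $\operatorname{Spf}k[[s,t]]$, which is algebraizable by \cite[5.4.5]{EGA}. The intersection matrix is negative definite, so the Stein factorization has two-dimensional base. This base is the singularity.
\end{proof}

Let $W_l$ be the $n_l$-fold zero section of $\OO_{\PP^1}(-b_l)$, together with the traces of the fibres over the first $t_l$ of the points $0,\infty,1$. Let $G_l$ be the group of automorphisms preserving each trace. Let $\Theta_l$ be the sheaf of derivations preserving the traces and the reduced curve.

\begin{lem}\label{pieces}
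On every $Y$, the scheme $n_lE_l$ with the traces of the adjacent curves is isomorphic to $W_l$. The group $G_l$ is smooth and connected with Lie algebra $H^0(\Theta_l)$, and $H^1(\Theta_l)=0$. If $t_l\ge1$ it is solvable. The scalings of the coordinates then form a maximal torus, of dimension $2$ for $t_l\le2$ and $1$ for $t_l=3$.
\end{lem}
\begin{proof}
Identify the marked curves and their normal bundles. Locally this identification extends. The sheaf of automorphisms which are trivial on the curve and its normal bundle has a finite normal series with quotients $\OO(2-t_l+jb_l)$ and $\OO(jb_l)$, $j\ge1$. These correspond to $x\mapsto x+y^jh(x)$ and $y\mapsto y+y^{j+1}h(x)$, where $y=0$ is the curve. They have no $H^1$, so the local extensions can be made to glue. For the same reason $G_l$ is an extension of the automorphism group of the marked curve with its normal bundle by successive vector groups. The sheaf $\Theta_l$ has the corresponding filtration, with $j\ge0$.
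\end{proof}

Since $(x^a)\cap(y^c)=(x^ay^c)$, the scheme $Z$ is obtained by gluing the $W_l$ along fat points $\operatorname{Spec}k[x,y]/(x^{n_j},y^{n_l})$, one for each edge $e$. Exchanging the standard coordinates gives the plumbing scheme $P$. Any other gluing differs from this by an element of the group $V_e$ of automorphisms $(x,y)\mapsto(xu,yu')$ of the fat point, with $u,u'$ units. Thus each point $\nu$ of $V=\prod V_e$ gives a scheme $Z_\nu$, and the identity $o$ gives $P$. The group $G=\prod G_l$ acts on $V$ by left and right multiplication.

\begin{prop}\label{orbits}
The $G$-orbits in $V$ correspond bijectively to the marked forms of $\Gamma$. The orbit of $\nu$ has codimension $\dim\Aut(Z_\nu)-\chi(P,\Theta_P)$. This number depends neither on the choice of $Z$ nor on the marking.
\end{prop}
\begin{proof}
Lift $\nu$ to automorphisms of $k[[x,y]]$ and glue all thickenings. By Lemma \ref{contract}, $Z_\nu$ comes from a singularity. Marked isomorphisms $Z_\nu\to Z_{\nu'}$ are the same as elements of $G$ sending $\nu$ to $\nu'$. So the first claim follows from (Z2) and Lemma \ref{pieces}, and the stabilizer of $\nu$ has finite index in $\Aut(Z_\nu)$. The exact sequence
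\[0\to\Theta_P\to\bigoplus\Theta_l\to\bigoplus\operatorname{Lie}V_e\to0\]
gives $\chi(\Theta_P)=\dim G-\dim V$, and hence the codimension.

For a larger cycle, restriction $V'\to V$ is a surjective homomorphism, and by (Z2) the preimage of an orbit is an orbit. So the codimension is independent of $Z$, and we may take $Z$ invariant under $\Aut(\Gamma)$.
\end{proof}

\section{The number of forms}

We say that one form specializes to another if the closure of its orbit contains the other orbit. Recall that orbits of unipotent groups on affine varieties are closed \cite{Ro}.

\begin{thm}\label{count}
A finite graph has exactly $1+\dim\Aut(P)-\chi(P,\Theta_P)$ forms, and they are linearly ordered by specialization. A finite graph which is not taut is a star.
\end{thm}
\begin{proof}
If $\Gamma$ is taut, the finitely many orbits have equal dimension. So the orbit of $o$ has codimension $0$, and the formula holds. Assume that $\Gamma$ is finite but not taut. Then it is not a chain \cite{LN}.

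Write $G=T\ltimes U$ with $T$ the torus of scalings. Taking linear parts gives a homomorphism $V\to T_V=\prod_e\mathbb G_m^2$ with connected unipotent kernel $V_1$. The group $G$ acts on $T_V$ by translations, through a homomorphism $T\to T_V$. This must be surjective. If $\Gamma$ has $m$ vertices, $m'$ edges and $s$ vertices of valency $3$, its kernel $K$ therefore has dimension $2(m-m')-s\ge0$. So either $\dim K=0$, or $\dim K=1$ and $\Gamma$ is a star.

The $G$-orbits in $V$ correspond to the $K\ltimes U$-orbits in $V_1$, with the same codimensions, and $K$ fixes $o$. If $\dim K=0$, then $V_1$ is a finite union of closed $U$-orbits. It is then a single orbit, and $\Gamma$ is taut. So $\Gamma$ is a star, and $H=\mathbb G_m\ltimes U$ has finitely many orbits on $V_1$.

Choose a $T_V$-stable central series of $V_1$ with quotients $\mathbb G_a$. It gives an $H$-equivariant tower of $\mathbb G_a$-torsors from a point up to $V_1$. The group $H$ acts on the fibres by affine maps, whose linear part is a character. We claim that each stage $Q$ has irreducible closed subsets $Q=F_0\supset\dots\supset F_c=Ho$ such that $F_j$ has codimension $j$ and, for $j<c$, the set $F_j\setminus F_{j+1}$ is one orbit whose stabilizers have unipotent identity component.

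Assume this for $Q$ and pass to the next stage. Over a point outside $Ho$, the connected stabilizer acts on the fibre by translations, with finitely many orbits. So it acts transitively, and the preimage of the orbit is an orbit of the same kind. The stabilizer of $o$ is $\mathbb G_m\ltimes U_o$. Either $U_o$ is transitive on the fibre, and the preimage of $Ho$ is the new orbit of $o$. Or $U_o$ acts through a finite $\mathbb G_m$-stable group of translations. In that case finiteness forces $\mathbb G_m$ to act with nonzero weight, so $U_o$ acts trivially. The preimage of $Ho$ then splits into the closed orbit $Ho=Uo$, of codimension $c+1$, and one orbit whose stabilizers have unipotent identity component. This proves the claim.

So there is one orbit in each codimension from $0$ to that of the orbit of $o$. By Proposition \ref{orbits} these orbits give distinct forms, and the formula follows.
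\end{proof}

\section{Equations for rational stars}

From now on $\Gamma$ is a rational star, so $b\ge2$. If $b\ge3$ there are no gaps. If $b=2$, then $1$ is a gap. A wild root at $n$ forces $p\nmid n$, since $n\beta_i\equiv1\bmod\alpha_i$. The identity
\[d(n+m)=d(n)+d(m)+\#\{i\mid e_i(n)+e_i(m)\ge\alpha_i\}\]
gives the following rules, which we use constantly.

\begin{lem}\label{num}
(a) Sums of non-gaps are non-gaps.

(b) If $n$ and $n+m$ are gaps and $m$ is not, then $d(m)=0$ and $e_i(n+m)=e_i(n)+e_i(m)$. A root of arm $i$ at $n$ then \emph{propagates} to $n+m$, and $\alpha_i\mid m$. In particular, if $n\notin N$ and $m$ is a non-gap, then $n+m\notin N$.

(c) If $n$, $m$ and $n+m$ are gaps, then $e_i(n)+e_i(m)\ge\alpha_i$ for exactly one $i$. In particular a gap $n$ has at most one root if $n+1$ is a gap.
\end{lem}

\begin{prop}\label{h1}
We have $h^1(P,\Theta_P)=|N|$.
\end{prop}
\begin{proof}
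The scheme $P$ lies on the surface $Y$ obtained from the total space of $\OO_{\PP^1}(-b)$ by attaching three toric chains. By (Z1) we have to compute $H^1(Y,S)$ for $S=\Theta_Y(-\log E)$. The surface has a $\mathbb G_m$-action and an invariant map $\rho$ to $\PP^1$. Near an arm it has toric coordinates $u,y$, with $u$ a coordinate on $\PP^1$. There $S$ contains the free sheaf of toric vector fields, with quotient supported on the affine toric curve $C_i$ at the end of the arm. Hence $R^1\rho_*S=0$.

In weight $n\ge0$, the toric fields give an extension of $\OO(d(n)-1)$ by the sheaf $\OO(d(n))$ of vertical fields. A root of arm $i$ at $n$ adds one local generator to $\rho_*S$. It is a monomial with a simple pole on $C_i$, times $\alpha_iu\partial_u-\beta_iy\partial_y$; compare \cite[Lemma 4.2]{Ta}. This field is vertical exactly when the root is wild. So with $r_t$ tame and $r_w$ wild roots at $n$, the weight $n$ part of $\rho_*S$ is an extension of $\OO(d(n)-1+r_t)$ by $\OO(d(n)+r_w)$. Its $h^1$ is $1$ for $n\in N$ and $0$ otherwise.
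\end{proof}

Put $X_i=x_i^{\alpha_i}$ and $w=vx_1^{-\beta_1}x_2^{-\beta_2}x_3^{-\beta_3}$. The Laurent monomial $X_1^{q_1}X_2^{q_2}X_3^{q_3}w^n$ has \emph{degree} $n$ and \emph{level} $q_1+q_2+q_3-nb$. Those of degree $n\ge0$ and level $s$ without negative exponents in the $x_i$ span
\[B^s_n=\mu_n\,k[X_1,X_2,X_3]_{d(n)+s}.\]
For a gap $n$ we have $B^0_n=0$ and $B^1_n=k\mu_n$. Put $B^s=\prod_nB^s_n$ and $B=\bigoplus_{s\in\Z}B^s$. An \emph{equation} is an $f\in B^1$ whose part of degree $0$ is $f_0$, and we put $R(f)=B^0/fB^{-1}$.

Let $\G_\delta$ be the group of level-preserving automorphisms $g$ of $B$ such that $g-\mathrm{id}$ raises degrees by at least $\delta$, and let $\G=\G_1$. The homogeneous parts of $g-\mathrm{id}$ of degree less than $2\delta$ are derivations. We call the lowest part the \emph{leading term}. The group $\G$ contains the multiplications of $X_1,X_2,X_3,w$ by units of $B^0$ with constant term $1$. If arm $i$ has a root at a gap $\delta$, it also contains the \emph{root substitutions}
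\[x_i\mapsto x_i+\sigma M,\qquad M=\mu_\delta/x_i^{\alpha_i-1},\quad\sigma\in k.\]
A \emph{scaling} is an automorphism $w\mapsto\lambda w$ with $\lambda\in k^\times$.

\begin{prop}\label{pres}
The rings $R(f)$ are exactly the singularities with graph $\Gamma$. Two of them are isomorphic if and only if their equations differ by an element of $\G$, a scaling and a permutation of equal arms.
\end{prop}
\begin{proof}
Let $Y$ resolve a singularity with graph $\Gamma$ and central curve $E_0$. Choose curve germs $C_i$ meeting $E$ transversally on the last curves of the arms. To $X^qw^n$ we attach the divisor supported on $E\cup\bigcup C_i$ which has multiplicity $n$ on $E_0$, multiplicity $q_i$ on the first curve of arm $i$, and intersection number $0$ with all curves of the arms. By the continued fraction recursion its multiplicity on $C_i$ is $\alpha_iq_i-n\beta_i$, the exponent of $x_i$. Its intersection number with $E_0$ is the level. It is effective if the monomial lies in $B$.

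On the resolution of a rational singularity, line bundles are determined by their degrees \cite[Theorem 12.1]{Li}. So the divisors of $X_1,X_2,X_3,w$ belong to rational sections of $L,L,L,L^{-b}$ for one line bundle $L$. The first three restrict to linear forms on $E_0$, and we normalize them so that the sum vanishes there. We obtain a map $\pi:B\to\bigoplus_sH^0(Y,L^s)$, which we call a \emph{presentation}.

Filter the target by the order along $E_0$. By negative definiteness, a section of $L^s$ of order $n$ vanishes to order at least $n\beta_i/\alpha_i$ on the first curve of arm $i$. Its quotient by $w^n$ therefore restricts on $E_0$ to a form of degree $nb+s$ divisible by each $X_i^{\lceil n\beta_i/\alpha_i\rceil}$. These forms make up $B^s_n/f_0B^{s-1}_n$. So the associated graded map of $\pi$ is surjective with kernel $(f_0)$. Both sides are complete in each level, the target by Chevalley's lemma. Thus $\pi$ is surjective and its kernel is generated by an equation $f$. Level $0$ shows that the singularity is $R(f)$.

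Conversely let $f$ be an equation. The multiplicities above are linear forms on the lattice of monomials of level $0$, and the pairs belonging to adjacent curves span a smooth fan. Complete its toric threefold along the divisors belonging to $E$. On the charts of arm $1$, the function $X_2/X_3$ is an invertible coordinate, and $f/X_3=1+X_2/X_3+X_1/X_3$ modulo the ideal of definition. The other arms are similar. So $f$ cuts out a smooth formal surface whose reduced scheme is a line with three toric chains attached, with graph $\Gamma$. Lemma \ref{contract} gives a singularity with a presentation that kills $f$. It is $R(f)$.

Finally let $\pi,\pi'$ be presentations of one marked singularity. There is a function $h_i$ with divisor $C_i'-C_i$ and value $1$ on $E_0$. The graded argument, applied to $H^0(Y,\OO(C_i))$, shows that $h_i=\pi(\tilde h_i)$ for a series $\tilde h_i=1+\cdots$ of level $0$ such that $x_i\tilde h_i$ has no negative exponents. After the substitution $x_i\mapsto x_i\tilde h_i$, the two images of each of $X_1,X_2,X_3,w$ have the same divisor. So they differ by units, which lift to $B^0$. The three units for the $X_i$ have equal constant terms. Hence $\pi$ and $\pi'$ differ by an element of $\G$, a scaling, and multiplication of $B^s$ by $c^s$ for a constant $c$. Two equations generating the same ideal differ by a unit $u$ with constant term $1$, and multiplication of $B^s$ by $u^s$ lies in $\G$. This proves ``only if'', and ``if'' is clear.
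\end{proof}

All derivations below preserve the level.

\begin{lem}\label{der}
Let $\xi$ be a homogeneous derivation of degree $\delta\ge1$.

(a) If $\delta\in N$, then $\xi f_0=0$.

(b) If $\delta$ is a gap with at most one root, then $\xi$ is zero or the leading term of a root substitution.

(c) Let $\delta$ be a gap with at most one tame root, or let $d(\delta)=0$ and $\delta$ have no tame root. If $\xi f_0=0$, then $\xi\mu_n=0$ for all $n$ divisible by $p$.
\end{lem}
\begin{proof}
Write $\xi$ as a sum of terms $\chi D$, with distinct Laurent monomials $\chi$ of level $0$ and with $D$ a linear combination of the $X_i\partial_{X_i}$ and $w\partial_w$. Each term is regular along the divisor $x_i=0$. So the exponent of $x_i$ in $\chi$ is at least $-1$. If it is $-1$, then arm $i$ has a root at $\delta$ and $D$ is a multiple of $x_i\partial_{x_i}$. Such a term kills $X_j$ for $j\ne i$, and it kills $X_i$ too if the root is wild.

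For a gap, every $\chi$ has a negative exponent. This gives (a). With only one root we must have $\chi=\mu_\delta/X_i$, which gives (b). If $d(\delta)=0$, the only $\chi$ without negative exponents is $\mu_\delta$. So in both cases of (c), $\xi f_0=0$ implies that all $\xi X_i=0$. Then $\xi$ is a multiple of $w\partial_w$, and $w\partial_w\mu_n=n\mu_n$.
\end{proof}

\section{Isomorphisms between equations}

We write $f\equiv_nf'$ if $f$ and $f'$ agree in degrees at most $n$. We call $n\in N$ \emph{essential} if $g(f_0)\equiv_nf_0+t\mu_n$ with $g\in\G$ implies $t=0$. Let $N^*$ be the set of essential elements.

\begin{lem}\label{first}
In degree $\delta\notin N$, an equation can be changed arbitrarily by an element of $\G_\delta$. Every form has an equation $f_0$ or $f_0+\mu_n+(\text{higher terms})$ with $n\in N^*$. The form determines which case occurs, and it determines $n$.
\end{lem}
\begin{proof}
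For a non-gap we have $B^1_\delta=\sum X_iB^0_\delta$, and we multiply the $X_i$ by units. For a gap with a tame root we use the root substitution. If $n\in N$ is not essential, conjugation by scalings shows that all $t\in k$ occur, so a lowest term $t\mu_n$ can be removed. An essential lowest term cannot be removed, by definition. The infinite products involved converge, as $N$ is finite.
\end{proof}

\begin{lem}\label{iness}
If $n\in N$ is not essential, then $n=q\delta$, where $q>1$ is a power of $p$ and $\delta\in N$ has exactly one root. If this root is on arm $i$ and $q=2$, then $\alpha_i\equiv2\bmod4$.

Conversely, if $p=2$ and $\delta\in N$ has a root on an arm with $\alpha_i\equiv2\bmod4$, then $2\delta\notin N^*$.
\end{lem}
\begin{proof}
The $g\in\G$ with $g(f_0)\equiv_nf_0+t(g)\mu_n$ form a group on which $t$ is a homomorphism. Among those with $t(g)\ne0$ take one whose leading term $\xi$ has the largest degree $\delta$. By Lemma \ref{der}(a) we have $\delta<n$, so $\xi f_0=0$. Conjugation by a scaling multiplies $\xi$ by $\lambda^\delta$ and $t$ by $\lambda^n$. Taking products of conjugates and their inverses, we see from the maximality of $\delta$ that $\sum\pm\lambda_j^\delta=0$ implies $\sum\pm\lambda_j^n=0$. So $\lambda^\delta\mapsto\lambda^n$ is a well-defined additive map on $k$, and $q=n/\delta$ is a power of $p$.

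As $\delta$ divides a gap, it is a gap. We have
\begin{equation}\label{mult}
d(j\delta)=-j+\sum_i\lfloor je_i(\delta)/\alpha_i\rfloor ,
\end{equation}
and an arm with a root at $\delta$ contributes $j-\lceil j/\alpha_i\rceil$. If there were two roots, $d(q\delta)=-1$ would force $q$ to be odd and $\alpha_i=2$ for both arms. Then $n$ would have a tame root. So by Lemma \ref{der}(b), $\xi$ is the leading term of a root substitution. The root is wild because $\xi f_0=0$.

For $p=2$ this substitution changes $f_0$ by $\binom{\alpha_i}2\sigma^2\mu_{2\delta}$ plus higher terms, if $2\delta$ is a gap. This gives the converse. If $q=2$ and $4\mid\alpha_i$, dividing $g$ by the substitution would contradict the maximality of $\delta$.
\end{proof}

\begin{lem}\label{move}
Let $n<n'$ be in $N$ with $p\nmid n$, and let $f=f_0+\mu_n+(\text{higher terms})$. Suppose that $\delta=n'-n$ is a non-gap, or that $\delta$ has a wild root and all elements of $N$ below $n'$ are essential. Then $\G$ can change the coefficient of $\mu_{n'}$ arbitrarily, without changing lower terms.
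\end{lem}
\begin{proof}
If $\delta$ is a non-gap, then $w\mapsto(1+c\mu_\delta)w$ adds $nc\mu_{n'}$ plus higher terms. Otherwise start with the wild root substitution on arm $i$, which changes $f_0$ only in degrees at least $2\delta$. Remove these changes successively in degrees below $n'$. This is possible by Lemma \ref{first} outside $N$, and no change can appear in an essential degree. We get $g\in\G_\delta$ with
\[g(f_0)\equiv_{n'}f_0+c_0\mu_{n'},\qquad g(\mu_n)\equiv_{n'}\mu_n+c_1\mu_{n'},\]
where $c_1=e_i(n)=-n\beta_i\ne0$ in $k$. The conjugates of $g$ by scalings change the coefficient by $c_0\lambda^{n'}+c_1\lambda^\delta$, and this polynomial takes every value.
\end{proof}

\begin{prop}\label{suffC}
If \textup{(C)} holds, the forms are $R(f_0)$ and the $R(f_0+\mu_n)$ with $n\in N^*$. An inessential element can occur only with $q=2$ in Lemma \ref{iness}.
\end{prop}
\begin{proof}
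All elements of $N$ but the largest are prime to $p$, hence essential. So Lemmas \ref{first} and \ref{move} remove all higher terms.

Let $n=q\delta$ be as in Lemma \ref{iness}, with the root on arm $i$. As $p\mid\alpha_i$, we have $\lceil(q-1)/\alpha_i\rceil=\lceil q/\alpha_i\rceil$. By \eqref{mult}, $(q-1)\delta$ is then a gap, and the other two arms contribute equally at $j=q-1$ and $j=q$. So they have no root at $(q-1)\delta$. By (C), arm $i$ has one. This means $\alpha_i\mid q-2$, so $p=2$.

Suppose $q>2$. Then $(q-1)\delta\in N$, and by (C) the even number $(q-2)\delta$ is a non-gap. Since $n\in N$, Lemma \ref{num}(b) gives $2\delta\in N$. This contradicts (C).
\end{proof}

From now on let $b=2$. Put $\theta_i=1-\beta_i/\alpha_i$, and number the arms so that $\theta_1\ge\theta_2\ge\theta_3$. Then
\[d(n)=\lfloor n\theta_1\rfloor+\lfloor n\theta_2\rfloor+\lfloor n\theta_3\rfloor-n .\]
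Arm $i$ has a root at $n$ if and only if $q/n-\theta_i=1/(n\alpha_i)$ for $q=\lfloor n\theta_i\rfloor+1$. Then $q$ is prime to $n$, and $\theta_i$ is at least the predecessor of $q/n$ in the Farey sequence of order $n$. If $q=1$, then $\theta_i=r/(rn+1)\ge1/(n+1)$ for some $r\ge1$. In computations we write $x,y,z$ for $x_1,x_2,x_3$, and $\zeta=z^{\alpha_3-\beta_3}v$.

For $p=2$ and $\theta_1=1/2$ we consider three exceptional conditions:
\begin{itemize}
\item[(E1)] $N=\{1,2,5\}$;
\item[(E2)] $\theta_2=r/(2r+1)$ with $r\ge3$ odd, and $5\notin N$;
\item[(E3)] $\theta_2=1/3$, and either $\theta_3\ge1/4$ or $\theta_3=l/(4l+1)$ with $l$ odd.
\end{itemize}

\begin{prop}\label{suffE}
In these cases the forms are $R(f_0)$ and the $R(f_0+\mu_n)$ with $n\in N^*$, and $N^*$ consists of the odd elements of $N$.
\end{prop}
\begin{proof}
In (E1), $4$ is a non-gap, since otherwise $\theta_3<1/4$ and $3\in N$. The element $2$ is inessential by Lemma \ref{iness}, and Lemma \ref{move} applies to $(n,n')=(1,2)$ and $(1,5)$.

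In (E2) we have $\theta_3\ge1/6$, so $6$, $7$ and $10$ are non-gaps. As $2,5\notin N$, we get $N\subset\{1,3,4\}$. In (E3), $6$ and $10$ are non-gaps and $2,4,5,9\notin N$, so $N\subset\{1,3,7,13\}$. Lemma \ref{move} covers all pairs except $(1,3)$, and $(3,7)$ when $4$ is a gap.

Write $\theta_2=r/(2r+1)$, and consider
\begin{equation}\label{two}
x\mapsto x+\sigma y^r\zeta,\qquad\text{followed by}\qquad y\mapsto y+\tau\zeta^2 .
\end{equation}
Apply this to $f_0+\mu_1+(\text{degree}\ge3)$, where $\mu_1=xy^r\zeta$. For $\tau=\sigma^2+\sigma$ no term of degree $2$ appears, and the coefficient of $\mu_3$ changes by $r\tau$. This is arbitrary, as $r$ is odd. Applied to $f_0$ with $\tau=\sigma^2$, \eqref{two} gives the lowest term $r\sigma^4\mu_4$ if $4$ is a gap. So $4$ is inessential in (E2).

For $(3,7)$ we have $r=1$ and $\theta_3=l/(4l+1)$. Apply \eqref{two} with $\tau=\sigma^2$ to $f_0+x\zeta^3+(\text{degree}\ge7)$. Up to degree $7$ this adds $\rho\mu_4$ with $\rho=\sigma^4+\sigma$, and a term of degree $6$. The substitution $z\mapsto z+\rho yv^4$ cancels $\rho\mu_4$ and adds $l\rho\mu_7$. Removing the term of degree $6$ does not affect degree $7$. As $l$ is odd, the change is arbitrary.
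\end{proof}

\section{The classification}

We first give criteria for a star to be infinite.

\begin{lem}\label{obs1}
If $1,\dots,n$ are gaps, $n\in N$, and some $\delta<n$ has no root, then $\Gamma$ is infinite.
\end{lem}
\begin{proof}
Each degree below $n$ has at most one root. By Lemma \ref{der}(b), every element of $\G$ consists of at most $n-2$ root substitutions, of prescribed degrees, followed by an element of $\G_n$. By Lemma \ref{der}(a), the latter does not change an equation in degrees at most $n$. Truncated after degree $n$, the equations form an affine $n$-space. Counting the scalings, each form fills a constructible subset of dimension at most $n-1$.
\end{proof}

\begin{lem}\label{obs2}
The star is infinite in each of the following cases.
\begin{enumerate}
\item There is $n\in N^*$ with $p\mid n$, and either $n+m\in N$ for a non-gap $m<n$ prime to $p$, or $p=n=2$ and $5\in N$.
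\item $p=3$, $\theta_1=2/3$, $2$ is a gap without roots, and $4\in N$.
\item $p=3$, $\theta_1=1/2$, $\theta_2=1/3$, and $4$ is a gap without roots.
\item $p=2$, $\theta_1=1/2$, $\theta_2=1/3$, and \textup{(E3)} fails.
\item $p=2$, $\theta_1=1/2$, $\theta_2=r/(2r+1)$ with $r$ even, and $3\in N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(n,n')$ be $(n,n+m)$ or $(2,5)$ in case (1), and $(2,4)$, $(4,8)$, $(3,7)$, $(1,3)$ in cases (2) to (5). Then $n\in N^*$ and $n'\in N$. Put $f=f_0+\mu_n$. We show that
\[g(f)\equiv_{n'}f+t\mu_{n'},\quad g\in\G,\qquad\text{implies}\qquad t=0 .\]
This suffices. Indeed, suppose that $f+t\mu_{n'}$ and $f+t'\mu_{n'}$ give the same form. The scaling involved has $\lambda^n=1$ because $n$ is essential, and then $t'=\lambda^{n'}t$.

\emph{Case (1).} We claim that Lemma \ref{der}(c) applies to every positive $\delta=n'-jn$ with $j\ge1$. For $n'=n+m$ this concerns only $\delta=m$. Here $d(m)=0$ and $e_i(n-m)+2e_i(m)<\alpha_i$ by Lemma \ref{num}(b), so $m$ has no root. For $n'=5$ it concerns $\delta=1$ and $\delta=3$. The gap $1$ has at most one root. A tame root at $3$ on arm $i$ gives $e_i(2)+e_i(3)\ge\alpha_i$. So by Lemma \ref{num} there is at most one, and none if $3$ is a non-gap.

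The derivation $D=w\partial_w$ kills $f$. Hence $gDg^{-1}=D+\xi_1+\xi_2+\cdots$ kills $g(f)$, where $\xi_\delta$ is a derivation of degree $\delta$. For $\delta<n'$ this gives $\xi_\delta f_0+\xi_{\delta-n}\mu_n=0$, with $\xi_j=0$ for $j\le0$. By induction, $\xi_\delta$ kills $f_0$ and $\mu_n$ for all $\delta$ in the claim. In degree $n'$ there remains $n't\mu_{n'}+\xi_{n'}f_0=0$. As $p\nmid n'$, Lemma \ref{der}(a) gives $t=0$.

\emph{Cases (2) to (5).} Put $m=3$ in (2) and (5), and $m=5$ in (3) and (4). All degrees below $m$ are gaps with at most one root. So $g$ consists of root substitutions of degree less than $m$, which turn $f$ into some $\tilde f\equiv_{m-1}f$, followed by an element of $\G_m$. We have $n<m$ and $n'<n+m$. By Lemma \ref{der}(a), the last factor does not change the coefficient of $\mu_{n'}$. It remains to see that $\tilde f$ has no term of degree $n'$.

In (2), write $\mu_1=x^2M$, so that $\mu_2=xM^2$. The only substitution is $x\mapsto x+\sigma M$, and $\tilde f=f+(\sigma^3+\sigma)M^3$.

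In (3), the substitutions are \eqref{two} and $x\mapsto x+\sigma'\zeta^3$, and $\mu_4=y\zeta^4$. Degrees $1$ and $3$ force $\sigma=\sigma'=0$. Then $\tilde f=f+(\tau^3+\tau)\zeta^6$.

In (4), $\mu_3=x\zeta^3$, and the same three substitutions create only terms of even degree. If $4$ has a root, then $\theta_3=l/(4l+1)$ with $l$ even. The substitution $z\mapsto z+\rho yv^4$ then contributes $3l\rho\mu_7=0$ in degree $7$.

In (5), the substitutions \eqref{two} contribute $r\tau\mu_3=0$ in degree $3$.
\end{proof}

\begin{lem}\label{series}
Let $m\in\{2,3,4\}$ be a non-gap, and let $N$ lie in one residue class modulo $m$. If $m=4$, assume that the class is $1$, or that it is $2$ and $p\ne2$. Then \textup{(C)} holds or $\Gamma$ is infinite.
\end{lem}
\begin{proof}
All differences in $N$ are non-gaps. So if (C) fails, there are $n<n'$ in $N$ with $p\mid n$, and $n+m\in N$ by Lemma \ref{num}(b). The gap $n$ has no root. Since roots propagate, no smaller element of $N$ has one, and $n$ is essential by Lemma \ref{iness}. The hypotheses give $p\nmid m$, and $n>m$ unless $(p,n,m)=(2,2,3)$. Now apply Lemma \ref{obs2}(1).
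\end{proof}

\begin{thm}\label{main}
A rational star is finite if and only if \textup{(C)} holds, or $p=b=2$, $\theta_1=1/2$ and one of \textup{(E1)}, \textup{(E2)}, \textup{(E3)} holds. Its forms are then $R(f_0)$ and the $R(f_0+\mu_n)$ with $n\in N^*$, and these are pairwise distinct.

For $p\ne2$ we have $N^*=N$. For $p=2$, one obtains $N^*$ from $N$ by deleting $2\delta$ whenever $\delta\in N$ has a root on an arm with $\alpha_i\equiv2\bmod4$, and by deleting $4$ in case \textup{(E2)}.
\end{thm}
\begin{proof}
By Propositions \ref{suffC} and \ref{suffE}, it remains to show that a finite star satisfies one of the conditions. We may assume $b=2$. Since $\Gamma$ is finite, none of the cases of Lemma \ref{obs2} occurs, and Lemma \ref{series} yields (C) whenever it applies. From $d(2)\ge-1$ we get $\theta_1\ge1/2$.

\emph{Case 1: $2$ is a non-gap.} Lemma \ref{series} applies.

From now on $2$ is a gap. So $\theta_2<1/2$, and only arm $1$ can have a root at $1$.

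\emph{Case 2: $3$ is a non-gap.} If $1$ or $2$ is not in $N$, Lemma \ref{series} applies. Let $1,2\in N$. By Lemma \ref{obs1}, $1$ has a root, which is wild. If $2$ has a root too, then every gap has a wild root, and (C) holds. So assume that $2$ has none.

If $4$ is a gap, then $\alpha_1\mid3$, so $p=\alpha_1=3$. By Lemma \ref{obs2}(2) we have $4\notin N$. Thus $N\subset\{1\}\cup(2+3\Z)$. Arm $1$ has a wild root at every $n\equiv1\bmod3$, so (C) holds.

If $4$ is a non-gap, then $N\subset\{1,2,5\}$, and (C) holds unless $p=2$ and $5\in N$. In that case $\alpha_1\mid4$. For $\alpha_1=4$ the element $2$ is essential, contradicting Lemma \ref{obs2}(1). For $\alpha_1=2$ we have (E1).

From now on $1,2,3$ are gaps. So either $\theta_1\ge2/3$ and $\theta_2<1/3$, or $\theta_1<2/3$ and $\theta_3<1/3\le\theta_2$.

\emph{Case 3: $\theta_1\ge2/3$.} Here $2$ has no root. By Lemma \ref{obs1}, $1$ has a root, so $\theta_1=1-1/a$ with $a\ge3$. By the same lemma $3$ has a tame root. It lies on arm $2$ or $3$, so $\theta_2\ge1/4$. Now $5$ is a gap exactly when $a\le4$ and $\theta_3<1/5$, and $6$ is a gap exactly when $a\le5$ and $\theta_3<1/6$. Arm $2$ has no root at $5$.

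Let $a=3$. If $5$ is a gap, so is $4$. Hence $4,5\notin N$ by Lemma \ref{obs1}. Arm $1$ has no root at $5$, so $\theta_3\ge1/6$, and $6$ and $8$ are non-gaps. If $7$ is a gap, then $\theta_2<2/7$. The arm with the tame root at $3$ then has $\theta_i=1/4$, so it has a root at $7$. Thus $N\subset\{1,2\}$, and (C) holds.

Let $a\ge4$, so that $4$ is a non-gap. If $p\nmid a$, then $N\subset2+4\Z$, and Lemma \ref{series} applies unless $p=2$. For $p=2$, either $6$ is a non-gap, or $a=5$ and $6$ has a tame root; so $N=\{2\}$. Now let $p\mid a$. If $5\in N$, then $a=4$ and $p=2$, contradicting Lemma \ref{obs2}(1). So $5\notin N$. If $6\notin N$, then $N=\{1,2\}$. If $6\in N$, then $\theta_3<1/6$, and $a=4$ would give $5\in N$. So $a=p=5$, the numbers $5$ and $10$ are non-gaps, and $N=\{1,2,6\}$. In both situations (C) holds.

\emph{Case 4: $1/2<\theta_1<2/3$.} Here $1$ has no root, so $2$ and $3$ have tame roots by Lemma \ref{obs1}. If $\theta_3\ge1/4$, then $4$ is a non-gap and $N\subset1+4\Z$, so Lemma \ref{series} applies. Otherwise $4$ is a gap and has a tame root. It lies on arm $3$, so $\theta_3\ge1/5$. The root at $3$ lies on arm $1$, so $\theta_1\ge3/5$. Then $5$ and $6$ are non-gaps, and $N=\{1\}$.

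\emph{Case 5: $\theta_1=1/2$ and $p\ne2$.} All elements of $N$ are even. From $d(5)\ge-1$ we get $\theta_2\ge2/5$ or $\theta_3\ge1/5$.

If $\theta_3\ge1/4$, then $4$ and $6$ are non-gaps, and $N\subset\{2\}$.

If $1/6\le\theta_3<1/4$, then $6$ and $10$ are non-gaps, and $N\subset\{2,4,8,14\}$. Condition (C) holds unless $2,4\in N$, which we assume. By Lemma \ref{obs1}, $2$ has a wild root, so $\theta_2=r/(2r+1)$ with $p\mid2r+1$. For $r\ge2$, $8$ is a non-gap and $N=\{2,4\}$. For $r=1$ we have $p=3$, and $4$ has a root by Lemma \ref{obs2}(3). Then every even gap has a wild root. In both situations (C) holds.

If $\theta_3<1/6$, then $1,\dots,6$ are gaps and $4$ has no root. By Lemma \ref{obs1}, $2$ has a root and $6$ has a tame root, so $\theta_3\ge1/7$. Then $8$, $10$ and $14$ are non-gaps, and $N\subset\{2,4,12\}$. Either $N=\{4\}$ or the root at $2$ is wild, and (C) holds.

\emph{Case 6: $\theta_1=1/2$ and $p=2$.} Here $1\in N$, and a tame root at $3$ forces $\theta_3\ge1/4$. If $2$ has no root, then $3\notin N$ by Lemma \ref{obs1}. So $4$, $6$ and $9$ are non-gaps and $N\subset\{1,2,5\}$. Then (C) or (E1) holds.

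Otherwise $\theta_2=r/(2r+1)$ and $2\notin N$. For $r=1$, Lemma \ref{obs2}(4) gives (E3). For odd $r\ge3$ we have (E2): if $5$ were in $N$, then $4$ would be a gap without roots, contradicting Lemma \ref{obs1}. For even $r$, Lemma \ref{obs2}(5) gives $3\notin N$. Then $4$ is a non-gap and $N\subset1+4\Z$, so (C) holds.
\end{proof}

In every characteristic, the log terminal singularities are rational, and their graphs are the chains and the stars with $\sum1/\alpha_i>1$ \cite[Section 3.3]{Ko}.

\begin{cor}\label{klt}
A log terminal graph is taut unless it is a star with $b=2$ that has a nonempty entry in the table below. The forms of such a star are $R(f_0)$ and the $R(f_0+\mu_n)$ with $n$ in that entry, and there are $1+h^1(P,\Theta_P)$ of them.
\[
\begin{array}{l|c|c|c}
\theta_1,\theta_2,\theta_3\text{ in some order}&p=2&p=3&p=5\\\hline
1/2,\ 1/2,\ \gamma/\alpha\ \text{(lowest terms)}&n\text{ odd},\ n\gamma<2\lfloor\alpha/2\rfloor&&\\
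1/2,\ 1/3,\ 1/3\quad(E_6)&1&2&\\
1/2,\ 1/3,\ 1/4\quad(E_7)&1,3,7&2&\\
1/2,\ 1/3,\ 1/5\quad(E_8)&1,3,7,13&2,8&4\\
1/2,\ 1/3,\ \theta\text{ with }\theta=2/5,\ 3/5\text{ or }3/4&1&&
\end{array}
\]
In particular, for $p\ne2$ a log terminal singularity which is not a rational double point is taut.
\end{cor}
\begin{proof}
The table lists $N$, computed from the definition. In the first row the gaps are the odd $n$ with $n\gamma<\alpha$, and the third arm has a root at such an $n$ only if $n\gamma=\alpha-1$. The log terminal stars with $b=2$ missing from the table have the single gap $1$, with roots on two arms with coprime $\alpha_i$. So they have $N=\emptyset$. Every entry satisfies (C) or (E3), and its elements are prime to $p$. Now use Theorem \ref{main} and Proposition \ref{h1}.
\end{proof}

For $\gamma=1$ and for $E_6,E_7,E_8$, these are Artin's numbers of forms \cite{Ar}.

\begin{cor}\label{lau}
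Let $\Gamma$ be a rational star which is taut over $\mathbb C$. Then $\Gamma$ has exactly $1+h^1(P,\Theta_P)$ forms in every characteristic, except in cases \textup{(4)} and \textup{(5)} of Lemma \ref{obs2}, where it is infinite.
\end{cor}
\begin{proof}
Tautness over $\mathbb C$ means that every gap has a root. Lemma \ref{obs1} and cases (1) to (3) of Lemma \ref{obs2} all involve a gap without roots. So outside cases (4) and (5), the proof of Theorem \ref{main} yields (C) or one of (E1) to (E3). All elements of $N$ have wild roots, so they are prime to $p$ and essential.
\end{proof}

\section{Open questions}

By Theorem \ref{main} and Proposition \ref{h1}, Sch\"uller's count $1+h^1(P,\Theta_P)$ is right for all finite rational stars when $p\ne2$. For $p=2$ it fails in two ways. In both examples $b=2$.

The star with arms $[2]$, $[2,3,2]$, $[2,3,2]$ has $\theta=(1/2,3/8,3/8)$ and $N=\{1,2,5\}$. It has three forms, whereas $1+h^1(P,\Theta_P)=4$.

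The star with arms $[2]$, $[2,3]$, $[2,2,2]$ belongs to a rational triple point and has $\theta=(1/2,2/5,1/4)$. Its gaps $1,2,3,7$ all have roots, so it is taut over $\mathbb C$. For $p=2$ we have $N=\{1,3\}$. By Lemma \ref{obs2}(5), the equations
\[x^2+y^5+z^4+xy^2zv+t\,xyz^3v^3,\qquad t\in k,\]
then define infinitely many forms.

Two problems remain. The first is to list the finite non-rational stars for $p>0$. Theorem \ref{count} gives the number of their forms, but our equations rely on line bundles being determined by their degrees. The second is to extend Corollary \ref{klt} to all log canonical singularities. Theorem \ref{main} covers the log canonical stars. For the graphs with two branching vertices, Theorem \ref{count} shows that there is either one form or infinitely many, and one would like to describe the moduli in the second case.

\end{document}
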